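\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[The Sato--Tate convergence rate via Plancherel's theorem]{On the convergence rate towards the Sato--Tate measure: a proof by Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

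\subjclass[2020]{11G10, 11M41, 11M26, 11N05}

\begin{abstract}
Let $G$ be the Sato--Tate group of an abelian variety over a number field. Assuming automorphy and the Riemann Hypothesis for the $L$-functions of $G$, Fit\'e and Guitart expressed the asymptotic $L^2$-norm of the Frobenius averages of a virtual character in terms of analytic ranks, Frobenius--Schur indices, and zeros. We give a short proof under the same hypotheses. The norm is read off from the poles of a Mellin transform by means of Plancherel's theorem, and the estimate that justifies this follows from Hadamard's factorization and the Cauchy--Schwarz inequality. No explicit formula, count of zeros in short intervals, or limiting distribution is needed. We allow multiple and common zeros, in whose presence the formula as originally printed requires a correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: intro}

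Fix an abelian variety $A$ of dimension $g\geq 1$ over a number field $k$, and let $G\subseteq\USp(2g)$ be its Sato--Tate group. Write $P$ for the set of primes of $k$ at which $A$ has good reduction.\footnote{Removing finitely many further primes from $P$ changes nothing in the proof.} The normalized Frobenius at $\fp\in P$ determines a conjugacy class $y_\fp$ of the compact group $G$, and the Sato--Tate conjecture asserts that these classes are equidistributed for the image of the Haar probability measure $\mu_G$.

Fit\'e and Guitart \cite{FG19} measure the speed of this equidistribution as follows. A \emph{virtual character} is a finite sum $\varphi=\sum_\chi c_\chi\chi$ of irreducible characters of $G$ with complex coefficients. The coefficient of the trivial character is denoted by $\delta(\varphi)$. When it vanishes, put
$$
\delta(\varphi,x):=\frac{1}{\pi(x)}\sum_{|\fp|\leq x}\varphi(y_\fp)\,,\qquad
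I(\varphi,X):=\frac{1}{\log X}\int_2^X|\delta(\varphi,x)|^2\,dx\,.
$$
Here $|\fp|$ is the norm of $\fp$, sums over $\fp$ are restricted to $P$, and $\pi(x)$ is the number of terms in the sum (an empty average is taken to be $0$).

To an irreducible representation $\varrho$ of $G$, with character $\chi$ and degree $d_\chi$, one attaches the Euler product
$$
L^P(\chi,s):=\prod_{\fp\in P}\det\big(1-\varrho(y_\fp)|\fp|^{-s}\big)^{-1}\,,\qquad \Re(s)>1\,.
$$
We work under the hypotheses of \cite[Assumption 1.1]{FG19}.

\begin{ass}\label{assumption: main}
The following hold for each irreducible character $\chi\neq 1$ of $G$.
\begin{enumerate}
\item After inserting suitable Euler factors at the primes outside $P$, the product $L^P(\chi,s)$ becomes an entire function $L(\chi,s)$, which is the $L$-function of a unitary cuspidal automorphic representation of $\GL_{d_\chi[k:\Q]}(\A_\Q)$.
\item Every zero of $L(\chi,s)$ with $0<\Re(s)<1$ has real part $1/2$.
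\end{enumerate}
\end{ass}

For $\gamma\in\R$, let $m_\chi(\gamma)$ be the order of vanishing of $L(\chi,s)$ at $1/2+i\gamma$. Set $r_\chi:=m_\chi(0)$, and let $u_\chi:=\int_G\chi(y^2)\,d\mu_G(y)$ be the Frobenius--Schur index. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{theorem: main}
Suppose that Assumption~\ref{assumption: main} holds, and let $\varphi=\sum_{\chi\neq1}c_\chi\chi$ be a virtual character of $G$, with arbitrary $c_\chi\in\CC$. Then $I(\varphi):=\lim_{X\ra\infty}I(\varphi,X)$ exists, is finite, and is given by
\begin{equation}\label{equation: main}
I(\varphi)=\Big|\sum_\chi c_\chi(2r_\chi+u_\chi)\Big|^2+\sum_{\gamma\in\R\smallsetminus\{0\}}\frac{\big|\sum_\chi c_\chi m_\chi(\gamma)\big|^2}{1/4+\gamma^2}\,.
\end{equation}
In particular, if the noncentral zeros $1/2+i\gamma_\chi$ of the functions $L(\chi,s)$ with $c_\chi\neq0$ are simple and pairwise distinct, then
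\begin{equation}\label{equation: printed}
I(\varphi)=\Big|\sum_\chi c_\chi(2r_\chi+u_\chi)\Big|^2+\sum_\chi\sum_{\gamma_\chi\neq0}\frac{|c_\chi|^2}{1/4+\gamma_\chi^2}\,.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Thm. 1.3]{FG19}, formula \eqref{equation: printed} is stated with no condition on the zeros. The condition is used tacitly in the proof of \cite[Thm. 3.5]{FG19}, where the variances contributed by the individual zeros are added up, and we show in \S\ref{section: multiplicities} that it cannot be omitted. Formula \eqref{equation: main} is the correct statement in the full generality of \cite{FG19}. This way of counting multiplicities is not new: see \cite[Cor. 1.15]{ANS14} and especially Devin \cite[Thm. 2.1]{Dev20}.
\end{remark}

Mean square formulas of this type begin with Cram\'er \cite{Cra22}; a modern account is in \cite[\S13.1]{MV07}. They were brought to bear on Chebyshev's bias by Rubinstein and Sarnak \cite{RS94}, and on Frobenius traces by Sarnak \cite{Sar07}. The results closest to Theorem~\ref{theorem: main} are those of \cite{ANS14}, \cite{FG19}, and \cite{Dev20} (see also \cite{KR03} for almost periodicity in the Selberg class). The established route has three stages. One proves a truncated explicit formula, by Perron's formula and a contour that crosses the critical strip between zeros. One bounds the mean square of its tail by a double sum over zeros, using a count of zeros in unit intervals. Finally, one removes the prime powers and the weights $\log|\fp|$, which in \cite{FG19} takes the equidistribution theorem and an integrated explicit formula.

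We do not expand the sum over primes in terms of zeros at all. We subtract finitely many poles from its Mellin transform, and bound what is left in $L^2$ on the line $\Re(s)=1/2+1/\log X$. The squares of primes account for one of the poles, the absence of the weights accounts for a term of bounded norm, and complex $\varphi$ need no separate treatment. The individual tools are classical. Plancherel's theorem was applied to $\zeta'/\zeta$ just to the right of the critical line by Selberg \cite{Sel43}, and later in \cite{GGM01}, to study primes in short intervals. The use of the positivity of $\Re\,(s-\rho)^{-1}$ goes back to de la Vall\'ee Poussin. The encoding of the squares of primes in an Euler product at $2s$ can be found in \cite{Con05}.

The standard facts that we quote are collected in \S\ref{section: background}. The theorem is proved in \S\ref{section: proof}, and \S\ref{section: multiplicities} compares \eqref{equation: main} with \eqref{equation: printed}.

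\textbf{Notations.} We write $s=\sigma+it$ and
$$
\|F\|_\sigma:=\Big(\int_\R|F(\sigma+it)|^2\,dt\Big)^{1/2}\,.
$$
A function is holomorphic (or meromorphic) on a closed set if it is so on a neighborhood of that set. Implied constants may depend on $A$, $k$, $P$, and the character under discussion. Any further dependence is shown by a subscript.

\section{Background}\label{section: background}

Apart from the prime ideal theorem $\pi(x)\sim x/\log x$, this section contains everything that we take from the literature. Assumption~\ref{assumption: main} is in force here and in \S\ref{section: proof}.

\subsection{Completed $L$-functions}

For the trivial character, let $L(1,s)$ be the Dedekind zeta function of $k$; no Riemann Hypothesis is assumed for it. For every irreducible $\chi$, there are $Q>0$ and finitely many $\kappa_j\in\CC$ with $\Re(\kappa_j)>-1/2$ such that
$$
\xi(\chi,s):=\big(s(s-1)\big)^{\delta(\chi)}Q^s\prod_j\Gamma\Big(\frac{s+\kappa_j}{2}\Big)\,L(\chi,s)
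$$
is entire of order $1$, with all its zeros in $0<\sigma<1$. Moreover, the reciprocal of each Euler factor of $L(\chi,s)$, and hence the quotient $L^P(\chi,s)/L(\chi,s)$, is a finite product of terms $1-\alpha p^{-s}$ with $p$ a rational prime and $|\alpha|<\sqrt p$. These are the basic properties of Dedekind and cuspidal $L$-functions; see \cite[\S5.10, \S5.12]{IK04}, \cite[\S2]{RS96}, and \cite{JS76}.

Let $\rho$ run over the zeros of $\xi(\chi,s)$, repeated according to multiplicity. By Hadamard's theorem, $\sum_\rho|\rho|^{-a}$ converges for every $a>1$, and there is a constant $b$ with
\begin{equation}\label{equation: hadamard}
h(s):=\frac{\xi'(\chi,s)}{\xi(\chi,s)}=b+\sum_\rho\Big(\frac1{s-\rho}+\frac1\rho\Big)\,.
\end{equation}

For any virtual character $\varphi$, consider the series
$$
Z(\varphi,s):=\sum_{\fp}\sum_{n\geq1}\frac{\varphi(y_\fp^n)\log|\fp|}{|\fp|^{ns}}\,,
$$
which converges absolutely for $\sigma>1$ and is linear in $\varphi$. For irreducible $\chi$, the function $-Z(\chi,s)$ is the logarithmic derivative of $L^P(\chi,s)$. Therefore
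\begin{equation}\label{equation: Z}
Z(\chi,s)=-h(s)+\frac{\delta(\chi)}{s-1}+O\big(\log(2+|s|)\big)\qquad\text{for }\sigma\geq1/2\,,
\end{equation}
with an error term that is holomorphic on this halfplane. Indeed, the error is a sum of bounded holomorphic terms and of the terms $\frac12(\Gamma'/\Gamma)((s+\kappa_j)/2)$, to which Stirling's formula applies.

\subsection{Plancherel's theorem}

For a measurable function $f\colon[1,\infty)\ra\CC$ with $f(x)=O(x)$, put
$$
\widehat f(s):=\int_1^\infty f(x)\,x^{-s-1/2}\,dx\,,\qquad\sigma>3/2\,.
$$
The Paley--Wiener theorem \cite[Thm. 19.2]{Rud87} says that a holomorphic function on $\Re(z)>0$ with uniformly bounded $L^2$-norms on vertical lines is the Laplace transform of an element of $L^2(0,\infty)$. We use it in the following form.

\begin{lemma}\label{lemma: plancherel}
Suppose that $\widehat f$ extends holomorphically to $\sigma>1/2$, and that $\sup_{\sigma\geq\sigma_0}\|\widehat f\|_\sigma$ is finite for each $\sigma_0>1/2$. Then
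$$
\int_1^\infty|f(x)|^2x^{-2\sigma}\,dx=\frac1{2\pi}\|\widehat f\|_\sigma^2\qquad\text{for all }\sigma>1/2\,.
$$
\end{lemma}

\begin{proof}
Choose $\sigma_0\in(1/2,\sigma)$. Then $\widehat f(\sigma_0+z)$ is the Laplace transform of some $w\in L^2(0,\infty)$. For large $\Re(z)$ it is also the Laplace transform of $f(e^v)e^{(1/2-\sigma_0)v}$, so this function equals $w(v)$ almost everywhere. Apply Plancherel's theorem to $w(v)e^{(\sigma_0-\sigma)v}$.
\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: proof}

We begin with the estimate on which the proof rests. Put $\theta_\chi:=1/2$ for $\chi\neq1$ and $\theta_1:=1$, so that the zeros of $\xi(\chi,s)$ satisfy $0<\Re(\rho)\leq\theta_\chi$.

\begin{proposition}\label{proposition: bound}
For every irreducible character $\chi$ of $G$ and all $\epsilon>0$, we have
$$
\|s^{-3/4}Z(\chi,s)\|_{\theta_\chi+\epsilon}\ll1+\epsilon^{-1/2}\,.
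$$
\end{proposition}

\begin{proof}
Let $s=\theta_\chi+\epsilon+it$. By absolute convergence $Z(\chi,s+1)$ is bounded, so \eqref{equation: Z} gives $h(s+1)\ll\log(2+|s|)$. Since $\Re(s+1-\rho)\geq1$ and $\Re(1/\rho)>0$, it follows from \eqref{equation: hadamard} that
$$
\sum_\rho\frac1{|s+1-\rho|^2}\leq\sum_\rho\Re\frac1{s+1-\rho}\leq\Re\big(h(s+1)-b\big)\ll\log(2+|s|)\,.
$$
Hence, by the Cauchy--Schwarz inequality,
$$
|h(s)-h(s+1)|^2=\Big|\sum_\rho\frac1{(s-\rho)(s+1-\rho)}\Big|^2\ll\log(2+|s|)\sum_\rho\frac1{|s-\rho|^2}\,.
$$
Inserting this in \eqref{equation: Z} and using $\log^2(2+|s|)\ll|s|^{1/6}$, we get
\begin{equation}\label{equation: pointwise}
\frac{|Z(\chi,s)|^2}{|s|^{3/2}}\ll\frac1{|s|^{4/3}}+\frac{\delta(\chi)}{|s-1|^2}+\sum_\rho\frac1{|s|^{4/3}|s-\rho|^2}\,,
\end{equation}
the middle term being absent for $\chi\neq 1$. At least one of $|s|$ and $|s-\rho|$ is $\geq|\rho|/2$, so
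$$
\frac1{|s|^{4/3}|s-\rho|^2}\leq\frac4{|\rho|^{4/3}|s-\rho|^2}+\frac4{|\rho|^2|s|^{4/3}}\,.
$$
Now $\int_\R|s|^{-4/3}dt\ll1$, and $\int_\R|s-z|^{-2}dt\leq\pi/\epsilon$ whenever $\Re(z)\leq\theta_\chi$. As $\sum_\rho|\rho|^{-4/3}$ and $\sum_\rho|\rho|^{-2}$ converge, the integral of \eqref{equation: pointwise} over $t\in\R$ is $O(1+1/\epsilon)$.
\end{proof}

From now on $\varphi=\sum_{\chi\neq1}c_\chi\chi$ is as in the theorem. Define
$$
\psi(x):=\frac{\log x}{\sqrt x}\sum_{|\fp|\leq x}\varphi(y_\fp)\,,\qquad D(s):=\sum_\fp\frac{\varphi(y_\fp)}{|\fp|^s}\,,
$$
and
$$
a_0:=-\sum_\chi c_\chi(2r_\chi+u_\chi)\,,\qquad a_\gamma:=-\frac{\sum_\chi c_\chi m_\chi(\gamma)}{1/2+i\gamma}\quad\text{for }\gamma\in\R\smallsetminus\{0\}\,.
$$
A bounded interval contains only finitely many $\gamma$ with $a_\gamma\neq0$, and the right hand side of \eqref{equation: main} is $\sum_\gamma|a_\gamma|^2$. Differentiating the identity $D(s)/s=\int_1^\infty\sum_{|\fp|\leq x}\varphi(y_\fp)\,x^{-s-1}dx$, we find that
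\begin{equation}\label{equation: transform}
\widehat\psi(s)=-\frac{D'(s)}s+\frac{D(s)}{s^2}\,.
\end{equation}

\begin{lemma}\label{lemma: poles}
The function $-D'(s)/s$ extends meromorphically to $\sigma\geq1/2$. Its poles there are simple and lie on the line $\sigma=1/2$, and its residue at $1/2+i\gamma$ is $a_\gamma$ for every $\gamma\in\R$. The function $D(s)$ extends holomorphically to $\sigma>1/2$, and for all $\epsilon>0$ we have
\begin{equation}\label{equation: bounds}
\|s^{-3/4}D'(s)\|_{1/2+\epsilon}\ll1+\epsilon^{-1/2}\,,\qquad\|s^{-2}D(s)\|_{1/2+\epsilon}\ll1\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi_2(y):=\varphi(y^2)$ is a virtual character, because $\chi(y^2)$ is the character of the symmetric square minus that of the exterior square. By definition, $\delta(\varphi_2)=\sum_\chi c_\chi u_\chi$. The terms of $Z(\varphi,s)$ with $n=1$ add up to $-D'(s)$, and those with $n$ even add up to $Z(\varphi_2,2s)$. Thus
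\begin{equation}\label{equation: split}
-D'(s)=Z(\varphi,s)-Z(\varphi_2,2s)-B(s)\,,
\end{equation}
where $B(s)$, the sum of the terms with $n\geq3$ odd, is holomorphic and bounded for $\sigma\geq1/2$.

The poles in this halfplane are now given by \eqref{equation: Z}. Those of $Z(\varphi,s)$ are simple and lie on $\sigma=1/2$, the residue at $1/2+i\gamma$ being $-\sum_\chi c_\chi m_\chi(\gamma)$. Since no $\xi(\chi,s)$ vanishes for $\sigma\geq1$, the difference $Z(\varphi_2,2s)-\delta(\varphi_2)/(2s-1)$ has no poles. Dividing \eqref{equation: split} by $s$ gives the residues $a_\gamma$. In particular $D'$, and hence its primitive $D$, is holomorphic for $\sigma>1/2$.

The first bound in \eqref{equation: bounds} follows from \eqref{equation: split} and Proposition~\ref{proposition: bound}, applied to the constituents of $\varphi$ on the line $1/2+\epsilon$ and to those of $\varphi_2$ on the line $1+2\epsilon$. For the second, write $D(s)=D(s+1)-\int_0^1D'(s+v)\,dv$. Here $D(s+1)\ll1$ and $|s|^{-2}\ll|s+v|^{-3/4}$, so Minkowski's inequality yields
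$$
\|s^{-2}D(s)\|_{1/2+\epsilon}\ll1+\int_0^1\|s^{-3/4}D'(s)\|_{1/2+\epsilon+v}\,dv\ll1+\int_0^1\frac{dv}{\sqrt v}\ll1\,,
$$
as required.
\end{proof}

For $X>1$, consider the seminorm
$$
M_X(f):=\Big(\frac1{\log X}\int_1^X|f(x)|^2\,\frac{dx}x\Big)^{1/2}\,.
$$

\begin{proposition}\label{proposition: approx}
Let $T\geq1$ satisfy $a_T=a_{-T}=0$, and put $\psi_T(x):=\sum_{|\gamma|<T}a_\gamma x^{i\gamma}$. Then
$$
\limsup_{X\ra\infty}M_X(\psi-\psi_T)\ll T^{-1/4}\,.
$$
\end{proposition}

\begin{proof}
We have
$$
\widehat\psi_T(s)=\sum_{|\gamma|<T}\frac{a_\gamma}{s-1/2-i\gamma}\,.
$$
By Lemma~\ref{lemma: poles}, the function $-D'(s)/s-\widehat\psi_T(s)$ is holomorphic on the closed half-strip $\sigma\geq1/2$, $|t|\leq T$. It tends to $0$ uniformly as $\sigma\ra\infty$, so it is $O_T(1)$ there. For $|t|>T$, we have $\widehat\psi_T(s)=O_T(1/|t|)$ and $|D'(s)/s|\leq T^{-1/4}|s^{-3/4}D'(s)|$. From \eqref{equation: transform} and \eqref{equation: bounds} we conclude that
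\begin{equation}\label{equation: remainder}
\|\widehat\psi-\widehat\psi_T\|_{1/2+\epsilon}=O_T(1)+O\big(T^{-1/4}\epsilon^{-1/2}\big)\qquad\text{for all }\epsilon>0\,.
\end{equation}
In particular, Lemma~\ref{lemma: plancherel} applies to $\psi-\psi_T$. Take $\epsilon=1/\log X$, so that $x^{2\epsilon}\leq e^2$ for $x\leq X$. Then
$$
M_X(\psi-\psi_T)^2\leq e^2\epsilon\int_1^\infty\frac{|\psi(x)-\psi_T(x)|^2}{x^{1+2\epsilon}}\,dx=\frac{e^2\epsilon}{2\pi}\,\|\widehat\psi-\widehat\psi_T\|_{1/2+\epsilon}^2\,.
$$
By \eqref{equation: remainder} this is $O_T(\epsilon)+O(T^{-1/2})$, and $\epsilon\ra0$ as $X\ra\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Since $\int_1^Xx^{i(\gamma-\gamma')}dx/x$ is bounded in $X$ when $\gamma\neq\gamma'$, the quantity $M_X(\psi_T)^2$ tends to $\sum_{|\gamma|<T}|a_\gamma|^2$ as $X\ra\infty$. By the triangle inequality and Proposition~\ref{proposition: approx}, the upper and lower limits of $M_X(\psi)$ are both
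$$
\Big(\sum_{|\gamma|<T}|a_\gamma|^2\Big)^{1/2}+O(T^{-1/4})\,.
$$
Thus they are finite, and letting $T\ra\infty$ shows that $M_X(\psi)^2\ra\sum_\gamma|a_\gamma|^2<\infty$. By the prime ideal theorem,
$$
|\delta(\varphi,x)|^2=\big(1+o(1)\big)\frac{|\psi(x)|^2}x\qquad\text{as }x\ra\infty\,.
$$
Both sides are nonnegative, and a bounded range of $x$ contributes $o(1)$ to $I(\varphi,X)$ and to $M_X(\psi)^2$. Hence these two quantities have the same limit, which proves \eqref{equation: main}.

If the noncentral zeros are simple and pairwise distinct, then $\sum_\chi c_\chi m_\chi(\gamma)$ reduces to $c_\chi$ at $\gamma=\gamma_\chi\neq0$ and vanishes at every other $\gamma\neq0$. This gives \eqref{equation: printed}.
\end{proof}

\begin{remark}
The logarithmic mean of $\psi_T$ is $a_0$. By Proposition~\ref{proposition: approx} and the Cauchy--Schwarz inequality, we therefore also obtain
$$
\lim_{X\ra\infty}\frac1{\log X}\int_2^X\psi(x)\,\frac{dx}x=-\sum_\chi c_\chi(2r_\chi+u_\chi)\,,
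$$
which is the formula for the Chebyshev bias used in \cite[\S7]{FG19}.
\end{remark}

\section{Multiple and common zeros}\label{section: multiplicities}

This section explains why the theorem has to be stated in the form \eqref{equation: main}. What follows is valid whether or not the inner sum in \eqref{equation: printed} repeats zeros according to their multiplicity.

\begin{proposition}
Under Assumption~\ref{assumption: main}, formula \eqref{equation: printed} holds for all virtual characters $\varphi$ with $\delta(\varphi)=0$ if and only if $\sum_{\chi\neq1}m_\chi(\gamma)\leq1$ for every real $\gamma\neq0$.
\end{proposition}

\begin{proof}
The condition is sufficient by Theorem~\ref{theorem: main}. Conversely, suppose that \eqref{equation: printed} always holds. For $\varphi=\chi$, the coefficient of $1/(1/4+\gamma^2)$ attached to $\gamma\neq 0$ is $m_\chi(\gamma)^2$ in \eqref{equation: main} and at most $m_\chi(\gamma)$ in \eqref{equation: printed}. The two series have the same finite sum, so $m_\chi(\gamma)\leq1$. For $\varphi=\chi+\chi'$ with $\chi\neq\chi'$, the two formulas then differ by $\sum_{\gamma\neq0}2m_\chi(\gamma)m_{\chi'}(\gamma)/(1/4+\gamma^2)$, so each term of this sum vanishes.
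\end{proof}

Common zeros do occur, already in dimension one.

\begin{example}
Let $A$ be the elliptic curve $y^2=x^3-x$ over $k=\Q(i)$. Then $P$ consists of the odd primes, and $G\simeq\mathrm U(1)$ has irreducible characters $\nu_m(z)=z^m$ for $m\in\Z$. We may take $y_\fp=\varpi/\sqrt{|\fp|}$, where $\varpi$ is the generator of $\fp$ congruent to $1$ modulo $(1+i)^3$. For $m\neq0$, the Hecke $L$-function $L(\nu_m,s)$ is that of a cuspidal newform of weight $|m|+1$. Thus part (1) of Assumption~\ref{assumption: main} holds, and part (2) is the Riemann Hypothesis for these Hecke $L$-functions.

Complex conjugation permutes $P$, preserves norms, and inverts $y_\fp$. Hence $L(\nu_1,s)=L(\nu_{-1},s)$, and for $\varphi=\nu_1-\nu_{-1}$ the function $\delta(\varphi,x)$ vanishes identically. So $I(\varphi)=0$, in agreement with \eqref{equation: main}. On the other hand, under Assumption~\ref{assumption: main} the right hand side of \eqref{equation: printed} is positive, since $L(\nu_1,s)$ has infinitely many nontrivial zeros. The Frobenius trace $\nu_1+\nu_{-1}$ is affected as well: its sum over zeros in \eqref{equation: main} is at least twice the one in \eqref{equation: printed}.
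\end{example}

The first terms of \eqref{equation: main} and \eqref{equation: printed} always agree. The contribution of the ranks and the Frobenius--Schur indices found in \cite{FG19} is therefore unchanged.

\end{document}
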